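\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introtheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oH}{\overline{H}}

\begin{document}

\title[Non-quasiconvex subgroups via Tits moves]{Non-quasiconvex subgroups of hyperbolic groups via Tits moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dani and Levcovitz showed how to turn any finitely generated, non-quasiconvex subgroup of a right-angled Coxeter group into a non-quasiconvex subgroup of a hyperbolic, $2$-dimensional right-angled Coxeter group. Their proof rests on a theory of completions of cube complexes. We give a short proof in which that theory is replaced by one lemma about words: geodesics with endpoints in the given subgroup lift to geodesics with endpoints in the new one. The same lemma also recovers their results on quasiconvex and finite-index subgroups.
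\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A subgroup $H$ of a group with a fixed finite generating set is \emph{quasiconvex} if the geodesics of the Cayley graph that begin and end in $H$ stay uniformly close to~$H$. In a hyperbolic group, finitely generated subgroups without this property are not easy to come by. Dani and Levcovitz \cite{DL23} found a flexible way to produce them, and the purpose of this article is to give an elementary proof of their theorem.

The \emph{right-angled Coxeter group} (RACG) $W_\G$ of a finite simplicial graph $\G$ is generated by the vertex set $V(\G)$, subject to the relations that each vertex has order two and that adjacent vertices commute. Distances and quasiconvexity in $W_\G$ always refer to these generators. The group is called \emph{$2$-dimensional} when $\G$ has no $3$-cycle.

The construction of \cite{DL23} can be described as follows. Replace each vertex $s$ of $\G$ by a finite, non-empty set $A_s$, and each edge $\{s,t\}$ by a connected bipartite graph with sides $A_s$ and $A_t$. The resulting graph $\Delta$ is called \emph{$\G$-partite}. A \emph{lift} of a word in $V(\G)$ is obtained by replacing each occurrence of a letter $s$ with an arbitrary element of $A_s$. If $H<W_\G$ is generated by a finite set $T$ of words, then $\oH<W_\Delta$ is the subgroup generated by all lifts of all words in $T$.

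\begin{introtheorem}[Dani--Levcovitz; Corollary~\ref{cor:main} below]
Let $H$ be a non-quasiconvex subgroup of an arbitrary RACG $W_\G$, generated by a finite set $T$ of words. For infinitely many $\G$-partite graphs $\Delta$, the group $W_\Delta$ is hyperbolic and $2$-dimensional, and its finitely generated subgroup $\oH$ is not quasiconvex. The subgroup $\oH$ is torsion-free whenever $H$ is torsion-free, and it is not normal in $W_\Delta$ whenever $H$ is not normal in $W_\G$.
\end{introtheorem}

The original proof, which is the only one we know of, uses the \emph{completions} of \cite{DL21}. These are cube complexes obtained as direct limits of folds, cube attachments and cube identifications. One shows that a sequence of such operations for $H$ can be imitated for $\oH$, and that the limit is a completion of $\oH$. One then applies the theorems of \cite{DL21} that detect quasiconvexity, torsion and membership in a completion.

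Our proof needs none of this. Consider the property of a word that \emph{all} of its lifts lie in $\oH$. Products of words in $T\cup T^{-1}$ have this property by definition, and we check that it survives cancelling a repeated letter and swapping two commuting letters (Lemma~\ref{lem:lift}). By Tits' solution to the word problem, it holds for every reduced word representing an element of $H$. Hence a geodesic that strays far from $H$ lifts to a geodesic that strays at least as far from $\oH$. Besides Tits' theorem, we quote only the standard criteria for torsion and for hyperbolicity in a RACG.

The Main Theorem is proved in Sections~\ref{sec:partite} and~\ref{sec:main}. The detailed statement \cite[Theorem~4.5]{DL23} contains two further assertions: $\oH$ is quasiconvex if $H$ is, and, under a mild hypothesis on $\G$, one of the two subgroups has finite index exactly when the other does. We prove these in Section~\ref{sec:further}, again without completions.

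Other sources of non-quasiconvex subgroups of hyperbolic groups include the Rips construction \cite{Rips}, whose kernels can be distorted in a great variety of ways \cite{DR}, and Morse theory on cube complexes \cite{Brady, JNW}. A fuller account is given in \cite{DL23}.

\subsection{Relation to earlier arguments}
The notion of a $\G$-partite graph, the subgroup $\oH$ and the homomorphism $W_\Delta\to W_\G$ used below all come from \cite{DL23}, where the homomorphism serves to treat normality. Our graphs in Section~\ref{sec:partite} are those of \cite[Theorem~3.1]{DL23} with powers of $3$ changed to powers of $4$, which shortens the verification. The use of connectedness in Lemma~\ref{lem:lift} is a translation into cosets of the square attachment step in \cite[Claim~4.4]{DL23}, and Tits moves are already a basic tool in \cite{DL21}. Our contribution is the observation that this one step, applied directly to words, proves the theorem.

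Lemma~\ref{lem:bounded}, which is not needed for the Main Theorem, is in substance the convex hull theorem of Haglund \cite[Theorem~H]{Haglund} and Sageev--Wise \cite{SW}. That theorem was applied to completions by Ben-Zvi--Kropholler--Lyman \cite{BKL}, and proofs of it by medians are known (see, for instance, \cite{FLS}). We include a proof of the lemma but claim no novelty for it.

\section{Background} \label{sec:background}

\subsection{Words in RACGs}
For a word $w$ in $V(\G)$, we write $w^{-1}$ for the reversed word, and we write $w\in H$ if $w$ represents an element of $H$. A word is \emph{reduced} if no shorter word represents the same element. We say that $H$ is \emph{$M$-quasiconvex} if every prefix of every reduced word $w\in H$ lies within distance $M$ of $H$. Translating geodesics to start at the identity, we see that $H$ is quasiconvex exactly when it is $M$-quasiconvex for some $M$.

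A \emph{Tits move} is either a \emph{cancellation} $ussv\to uv$ or a \emph{swap} $ustv\to utsv$. Here $u$ and $v$ are words, $s$ and $t$ are vertices, and in a swap $s$ and $t$ must be adjacent. We use three classical facts.

\begin{thm} \label{thm:classical}
Let $\G$ be a finite simplicial graph.
\begin{enumerate}
\item \label{tits} \textup{(Tits; \cite[Theorem~3.4.2]{Davis})} If $w$ and $w'$ represent the same element of $W_\G$ and $w'$ is reduced, then a finite sequence of Tits moves takes $w$ to $w'$.
\item \label{torsion} \textup{(\cite[Theorem~12.3.4]{Davis})} An element of finite order in $W_\G$ is conjugate to a (possibly empty) product of distinct, pairwise adjacent vertices.
\item \label{moussong} \textup{(Moussong \cite{Moussong})} If $\G$ has no induced $4$-cycle, then $W_\G$ is hyperbolic.
\end{enumerate}
\end{thm}

\subsection{Hyperplanes and medians} \label{sec:medians}
The following standard facts enter only in Lemma~\ref{lem:bounded}; see \cite{Davis, Sageev, Chepoi}.

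The Cayley graph of $W_\G$ is the $1$-skeleton of a CAT(0) cube complex, whose squares are given by the commuting relations. Each edge crosses exactly one hyperplane, and each hyperplane divides the vertices into two \emph{halfspaces}. A halfspace contains zero, two or four vertices of any given square. The distance $d(x,y)$ between two vertices equals the number of hyperplanes separating them.

Any three vertices $x,y,z$ have a \emph{median} $m(x,y,z)$, the vertex belonging to every halfspace that contains at least two of them. Counting hyperplanes shows that the median lies on a geodesic between any two of $x,y,z$, and that
\[ d\big(m(x,y,z),\,m(x,y,z')\big)\le d(z,z'). \]

\section{$\G$-partite graphs} \label{sec:partite}

A finite simplicial graph $\Delta$ is \emph{$\G$-partite} \cite{DL23} if $V(\Delta)$ is the disjoint union of non-empty sets $A_s$, indexed by $s\in V(\G)$, such that:
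\begin{enumerate}
\item each edge of $\Delta$ joins $A_s$ to $A_t$ for some edge $\{s,t\}$ of $\G$;
\item for each edge $\{s,t\}$ of $\G$, the subgraph $\Delta_{st}$ induced by $A_s\cup A_t$ is connected.
\end{enumerate}

\begin{thm} \label{thm:graphs}
Suppose that $\G$ has $E$ edges, and let $k>4^E$ be odd. There is a $\G$-partite graph with $k\,|V(\G)|$ vertices and no cycles of length $3$ or $4$.
\end{thm}

\begin{proof}
Orient the edges of $\G$ and list them as $e_0,\dots,e_{E-1}$. Put $A_s=\{s\}\times\Z/k\Z$. If $e_i$ runs from $s$ to $t$, then for each $x\in\Z/k\Z$ and each $c\in\{4^i,\,2\cdot4^i\}$, join $(s,x)$ to $(t,x+c)$ by an edge of \emph{weight} $c$. Call the resulting graph $\Delta$.

Every vertex of $\Delta_{st}$ has valence two in $\Delta_{st}$. The vertices $(s,x)$ and $(s,x+4^i)$ share the neighbor $(t,x+2\cdot 4^i)$, and $4^i$ generates $\Z/k\Z$. So $\Delta_{st}$ is a single cycle of length $2k>4$, and $\Delta$ is $\G$-partite.

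Suppose that $C$ is a cycle of length $3$ or $4$. Two edges of equal weight are disjoint and lie in the same $\Delta_{st}$. If $C$ contained two such edges, they would cover its vertices, forcing $C\subset\Delta_{st}$, which is impossible. The weights along $C$ are therefore distinct terms of the sequence $1,2,4,\dots,2^{2E-1}$. Going once around $C$ changes the second coordinate by a signed sum $\sigma$ of these weights, so $k$ divides $\sigma$. But $0<|\sigma|<4^E<k$, since each power of $2$ exceeds the sum of the smaller ones.
\end{proof}

Deleting one edge from each $\Delta_{st}$ gives a second family, in which the graphs $\Delta_{st}$ are paths rather than cycles.

\section{Main construction} \label{sec:main}

In this section and the next, $\Delta$ is any $\G$-partite graph, and $H<W_\G$ is generated by a finite set $T$ of words. A \emph{lift} of a word $w=s_1\cdots s_n$ is a word $\bar w=a_1\cdots a_n$ with $a_i\in A_{s_i}$ for all $i$. The \emph{generalization} of $H$ is the subgroup
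\[ \oH=\langle\, \bar w \mid \bar w \text{ is a lift of some } w\in T\,\rangle<W_\Delta . \]
It is finitely generated, because a word has only finitely many lifts.

\begin{remark} \label{rem:same}
This is the subgroup defined in \cite{DL23}. There one takes a rose whose petals spell the words of $T$, replaces each edge labeled $s$ by parallel edges labeled by the elements of $A_s$, and considers the labels of loops at the base vertex. Each lift of a word in $T$ is such a label. Conversely, mark the base vertex with the coset $\oH$, and mark the vertex that splits a petal as $uv$ with the coset $\oH\bar u=\oH\bar v^{-1}$. This equality holds for all lifts $\bar u$ and $\bar v$, so the mark does not depend on them. Crossing an edge labeled $a$ multiplies the mark on the right by $a$. Hence every loop at the base vertex has its label in $\oH$.
\end{remark}

Sending each $a\in A_s$ to $s$ respects the defining relations, so it gives a surjective homomorphism $\phi\colon W_\Delta\to W_\G$. This map does not increase distances, and $\phi(\oH)=H$.

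A \emph{$T$-product} is a concatenation, possibly empty, of words in $T\cup T^{-1}$. A word is \emph{derived} if it can be reached from a $T$-product by finitely many Tits moves. Derived words represent elements of $H$, and by Theorem~\ref{thm:classical}(\ref{tits}) every reduced word $w\in H$ is derived.

\begin{lemma} \label{lem:lift}
Every lift of a derived word represents an element of $\oH$.
\end{lemma}

\begin{proof}
For $T$-products this follows from the definition of $\oH$. We assume that all lifts of some word lie in $\oH$, and show that this remains true after a Tits move.

For a cancellation $ussv\to uv$, any lift $\bar u\bar v$ of $uv$ equals $\bar u aa\bar v\in\oH$, where $a\in A_s$.

For a swap $ustv\to utsv$, fix lifts $\bar u$ and $\bar v$, and consider the right cosets $x=\oH\bar u$ and $y=\oH\bar v^{-1}$. Our assumption gives
\[ xab=y\qquad\text{for all } a\in A_s,\ b\in A_t. \]
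Color each vertex $a\in A_s$ with the coset $ya$, and each vertex $b\in A_t$ with the coset $xb$. If $a$ and $b$ are adjacent in $\Delta$, then they commute, so
\[ ya=xaba=xb. \]
Thus adjacent vertices of $\Delta_{st}$ have the same color. As $\Delta_{st}$ is connected, $ya=xb$ for \emph{all} $a\in A_s$ and $b\in A_t$. This says that $xba=y$, that is, $\bar u\,ba\,\bar v\in\oH$.
\end{proof}

\begin{thm} \label{thm:main}
The generalization $\oH$ has the following properties.
\begin{enumerate}
\item If $\oH$ is $M$-quasiconvex in $W_\Delta$, then $H$ is $M$-quasiconvex in $W_\G$.
\item If $H$ is torsion-free, then $\oH$ is torsion-free.
\item If $\oH$ is normal in $W_\Delta$, then $H$ is normal in $W_\G$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $w\in H$ be a reduced word, and choose a lift $\bar w$. Then $\bar w\in\oH$ by Lemma~\ref{lem:lift}. Also $\bar w$ is reduced, since a shorter word for it would project to a shorter word for $w$. So each prefix of $\bar w$ is within $M$ of $\oH$. Applying $\phi$, each prefix of $w$ is within $M$ of $H$.

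(2) Let $g\in\oH$ have finite order. Then $\phi(g)\in H$ has finite order, so $\phi(g)=1$. By Theorem~\ref{thm:classical}(\ref{torsion}), $g$ is conjugate to a product $a_1\cdots a_r$ of distinct, pairwise adjacent vertices. The vertices $\phi(a_i)$ are distinct, and their product is trivial. Passing to the abelianization $(\Z/2\Z)^{V(\G)}$ of $W_\G$ shows that $r=0$. Hence $g=1$.

(3) The surjection $\phi$ takes normal subgroups to normal subgroups.
\end{proof}

\begin{cor} \label{cor:main}
The Main Theorem holds.
\end{cor}

\begin{proof}
As $H$ is not quasiconvex, $\G$ is non-empty, so Theorem~\ref{thm:graphs} supplies infinitely many non-isomorphic $\G$-partite graphs $\Delta$ without $3$-cycles or $4$-cycles. For each of them, $W_\Delta$ is $2$-dimensional by definition and hyperbolic by Theorem~\ref{thm:classical}(\ref{moussong}). The assertions about $\oH$ follow from Theorem~\ref{thm:main}.
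\end{proof}

The proof also exhibits the geodesics that violate quasiconvexity. We illustrate this with the smallest case of \cite[Example~4.7]{DL23}.

\begin{example}
Let $\G$ be the $4$-cycle with consecutive vertices $s_1,s_2,s_3,s_4$, and let $T=\{s_1s_2s_3s_4\}$. The $n$th power of this generator is represented by the reduced word $w_n=(s_1s_3)^n(s_2s_4)^n$, whose midpoint is at distance $2n$ from $H$. Every lift of $w_n$ therefore labels a geodesic from $1$ to a point of $\oH$ whose midpoint is at distance $2n$ from $\oH$.
\end{example}

\section{Quasiconvex and finite-index subgroups} \label{sec:further}

We now prove the remaining assertions of \cite[Theorem~4.5]{DL23}. By Lemma~\ref{lem:lift}, the work can be done with derived words in $W_\G$, and the next two lemmas do not involve $\Delta$. Note that a concatenation of derived words is derived.

\begin{lemma} \label{lem:splice}
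Let $u$ be a prefix of a derived word, and let $v$ be a suffix of a derived word; either may be empty. If $z$ is a reduced word and $uzv\in H$, then $uzv$ is derived.
\end{lemma}

\begin{proof}
Let $uu'$ and $v'v$ be derived. Choose a $T$-product $w$ representing the element $(uu')^{-1}(uzv)(v'v)^{-1}$ of $H$. The word $uu'wv'v$ is derived, and its subword $u'wv'$ represents the same element as $z$. Tits moves turn this subword into $z$.
\end{proof}

\begin{lemma} \label{lem:bounded}
If $H$ is quasiconvex, then there is a constant $D$ such that every prefix of every derived word lies within distance $D$ of $H$.
\end{lemma}

\begin{proof}
Suppose that $H$ is $M$-quasiconvex and that the words in $T$ have length at most $\ell$. Let $D$ be the number of edges in a ball of radius $M+\ell$ in the Cayley graph. We regard words as paths starting at $1$. Let $g$ be a vertex on a derived word, and let $h\in H$ be closest to $g$. It suffices to show that each hyperplane $P$ separating $g$ from $h$ crosses an edge of the ball of radius $M+\ell$ about $h$.

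Let $P^+$ be the halfspace of $P$ containing $g$. A Tits move adds to a path at most the fourth vertex of a square whose other three vertices were already on it. So a path that avoids $P^+$ still avoids $P^+$ after the move. It follows that some $T$-product meets $P^+$, and hence there are $y\in P^+$ and $h'\in H$ with $d(y,h')\le\ell$.

The median $m'=m(h,g,h')$ lies on a geodesic from $h$ to $h'$, so $d(m',H)\le M$. It also lies on a geodesic from $g$ to its closest point $h$ in $H$, so $d(m',h)=d(m',H)\le M$. The median $m(h,g,y)$ is within $\ell$ of $m'$, hence within $M+\ell$ of $h$. It belongs to $P^+$, because $g$ and $y$ do. A geodesic from $h$ to this median therefore crosses $P$ inside the ball.
\end{proof}

\begin{thm} \label{thm:further}
The generalization $\oH$ has the following further properties.
\begin{enumerate}
\item $H$ is quasiconvex in $W_\G$ if and only if $\oH$ is quasiconvex in $W_\Delta$.
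\item Suppose that no vertex of $\G$ is adjacent to all the others. Then $H$ has finite index in $W_\G$ if and only if $\oH$ has finite index in $W_\Delta$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) One direction is Theorem~\ref{thm:main}(1). For the other, let $H$ be quasiconvex, and take $D$ from Lemma~\ref{lem:bounded}. Let $\bar u$ be a prefix of a reduced word $\bar w\in\oH$. By Theorem~\ref{thm:classical}(\ref{tits}), $\bar w$ is obtained by Tits moves from a lift of a $T$-product. Applying $\phi$ letter by letter sends Tits moves to Tits moves, so the projection $u$ of $\bar u$ is a prefix of a derived word. Choose a reduced word $z$ of length at most $D$ with $uz\in H$. By Lemma~\ref{lem:splice}, $uz$ is derived, so $\bar u\bar z\in\oH$ for any lift $\bar z$, by Lemma~\ref{lem:lift}. Thus $\oH$ is $D$-quasiconvex.

(2) If $\oH$ has finite index, so does its image $H$ under the surjection $\phi$. Conversely, suppose that $H$ has finite index. We show by induction on length that every word is a prefix of a derived word. This is clear for the empty word. Suppose that $uv$ is derived, and let $s\in V(\G)$. Choose a vertex $t\ne s$ not adjacent to $s$, and choose $n\ge1$ with $(st)^n\in u^{-1}Hu$. The word $(st)^n$ is reduced, since it admits no Tits move, and $u(st)^nv\in H$. By Lemma~\ref{lem:splice}, $u(st)^nv$ is derived. It begins with $us$, which completes the induction.

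Lemma~\ref{lem:splice}, with $z$ and $v$ empty, now shows that every word $u\in H$ is derived. By Lemma~\ref{lem:lift}, $\oH=\phi^{-1}(H)$, and this subgroup has the same index as $H$.
\end{proof}

\end{document}
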